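\documentclass[11pt,reqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\lra}{\leftrightarrow}

\title{A direct proof of logarithmic variance\\ for the height function of square-ice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duminil-Copin, Harel, Laslier, Raoufi and Ray proved that the uniform homomorphism from $\Z^2$ to $\Z$ satisfies uniform crossing estimates at every level and has logarithmic variance. We give a short, self-contained proof of both results. It needs no renormalization inequality, no prior delocalization theorem and no Bethe ansatz. Long crossings come from the log-convexity of a transfer matrix in a strip, together with a comparison of two independent height functions.
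\end{abstract}

\section{Introduction}

\subsection{Main results}

An integer-valued random surface over the plane may have bounded fluctuations, or it may be delocalized, in which case its variance is expected to grow logarithmically. The easiest such surface to define is the uniform \emph{height function}, that is, a uniformly chosen map $h$ from a subgraph of $\Z^2$ to $\Z$ which changes by exactly one along each edge. Its gradient is a configuration of square-ice, the six-vertex model with $a=b=c=1$. A vertex is \emph{even} or \emph{odd} according to the sum of its coordinates, and height functions are taken to be even on even vertices.

This article gives a new proof of the results of Duminil-Copin, Harel, Laslier, Raoufi and Ray \cite{DHLRR} on this model. For even $n$, let $\phi_{\T_n}$ be the uniform measure on height functions on $\T_n=(\Z/n\Z)^2$, up to an additive constant.

\begin{thm}\label{thm:torus}
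There are constants $c,C>0$ such that, for all even $n$ and all $u,v\in\T_n$ at distance at least two,
\[
c\log\|u-v\|_1\le\phi_{\T_n}[(h_u-h_v)^2]\le C\log\|u-v\|_1 .
\]
\end{thm}

The main theorem of \cite{DHLRR} concerns crossings. \emph{Paths}, \emph{circuits} and \emph{clusters} refer to nearest-neighbour adjacency, while \emph{$\times$-paths} and \emph{$\times$-circuits} use diagonal steps. An \emph{even domain} $D$ consists of a non-self-crossing $\times$-circuit $\partial D$ of even vertices and the vertices that it encloses. The measure $\phi_D^0$ is uniform on the height functions on $D$ that vanish on $\partial D$. Set $\Lambda_{a,b}=([-a,a]\times[-b,b])\cap\Z^2$ and $\Lambda_a=\Lambda_{a,a}$. For a rectangle $Q$, let $\cH_{h\ge k}(Q)$ be the event that a path of $\{h\ge k\}$ crosses $Q$ horizontally, and let $\cH^\times_{h=k}(Q)$ be the event that a $\times$-path of $\{h=k\}$ does so. Consider the following two properties.

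\begin{itemize}
\item[B1] For some $C,c>0$, one has $\phi_D^0[|h_0|>k]\le C\exp(-k^c)$ for all $k$ and all even domains $D$.
\item[B2] Given $\varepsilon,R,\rho>0$ and an integer $k\ge1$, there are $c=c(\varepsilon,R,\rho,k)>0$ and $C=C(\varepsilon,\rho,k)$ as follows. If $n\ge C$ and the even domain $D\subset\Lambda_{Rn}$ contains $\Lambda_{\rho n,n}$ at distance at least $\varepsilon n$ from $\partial D$, then
\[
c\le\phi_D^0[\cH_{h\ge k}(\Lambda_{\rho n,n})]\le1-c
\qquad\text{and}\qquad
c\le\phi_D^0[\cH^\times_{h=k}(\Lambda_{\rho n,n})]\le1-c .
\]
\end{itemize}

The dependence of $C$ on $\varepsilon$ is not displayed in \cite{DHLRR}. It is necessary, since height $k$ cannot occur at distance less than $k$ from $\partial D$. In \cite{DHLRR} it is shown that B1 or B2 holds, and B1 is then excluded by quoting \cite{She,CPST}. We prove the conclusion directly, and the dichotomy follows.

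\begin{thm}\label{thm:B2}
The height function of square-ice satisfies B2, and does not satisfy B1.
\end{thm}

Both theorems follow from one estimate.

\begin{thm}\label{thm:hard}
There are $c>0$ and $n_0$ such that, for all $\rho>0$, $n\ge n_0$ and even domains $D$ with $\Lambda_{(\rho+9)n,n}\subset D\setminus\partial D$,
\[
\phi_D^0[\cH_{h\ge1}(\Lambda_{\rho n,n})]\ge c^{\rho+1}.
\]
\end{thm}

To prove it, we take a strip of width $2n$ with boundary condition $1$, except along a gap of length $2t$ where the boundary condition is $0$. The weight $f(t)$ of the configurations in which positive heights connect across the gap is log-convex in $t$. Hence a lower bound on $f(n/4)$ and an upper bound on $f(n/8)$ give a lower bound on $f(t)$ for all larger $t$. The lower bound comes from symmetries of the mean height. The upper bound comes from the following observation: if $h$ and $h'$ are independent, with boundary conditions $0$ and $1$, then the set $\{h<h'\}$ has the same law as its complement. Finally we cut off the two ends of the strip, which only takes crossings in the easy direction.

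\subsection{Related results and open questions}

The proof in \cite{DHLRR} develops a Russo--Seymour--Welsh (RSW) theory and a renormalization inequality modelled on \cite{DST}, and relies on the qualitative delocalization theorem of \cite{She,CPST}. Glazman and Lammers \cite{GL} treat the weights $a=b=1\le c\le2$ along the same lines, using the spin method of \cite{GM} and a non-coexistence theorem. Duminil-Copin, Karrila, Manolescu and Oulamara \cite{DKMO} combine RSW theory with a free energy estimate from the Bethe ansatz. Dichotomies for other height functions appear in \cite{Kar,Lam}. Convergence to the Gaussian free field in the full plane is proved in \cite{DKLM} for $\sqrt3\le c\le2$, and is the subject of the preprint \cite{OAI} for $0<c\le2$. We use none of these results. Our external inputs are the FKG--Holley inequalities, the Perron--Frobenius theorem and elementary planar topology.

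Several of the tools are old, and we reprove them.
\begin{itemize}[noitemsep]
\item Positive association of $|h|$ goes back to \cite{BHM} and is central in \cite{DHLRR}. The spin representation and its monotonicity are found in \cite{GM,GP,Lis}.
\item Cluster swapping is due to Sheffield \cite{She}, and log-concavity of a single height to \cite{Kahn,She}. The closest precedent for Proposition~\ref{prop:two} is \cite{CPST}, where a height function is compared with a copy shifted by one in order to rule out translation-invariant Gibbs measures.
\item Symmetric domains are used for crossing estimates in \cite{BDC}, and mean heights are related to level-set percolation in \cite{LO}. The positivity of the transfer matrix is reflection positivity \cite{FILS}.
\item Cutting a strip is a standard step, as in \cite{DST}. Doing so one level at a time follows \cite{DHLRR}, and counting alternating circuits follows \cite{GM}.
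\end{itemize}
What we believe to be new is the argument of Section~\ref{sec:hard}, which combines these tools at a single scale. It uses $c=1$ whenever a cluster is flipped or swapped.

\begin{question}
Does the argument of Section~\ref{sec:hard} extend to $a=b=1<c\le2$?
\end{question}

\paragraph{Organisation of the paper}
Section~\ref{sec:prelim} collects monotonicity and connectivity properties. Theorem~\ref{thm:hard} is proved in Section~\ref{sec:hard}, and Theorems~\ref{thm:torus} and~\ref{thm:B2} in Section~\ref{sec:proofs}. The constants $c,C$ may change from line to line but never depend on the scale.

\section{Preliminaries}\label{sec:prelim}

Let $G$ be a finite connected subgraph of $\Z^2$ or of the torus, and let $P,N\subset G$ be two possibly overlapping sets, not both empty. Write $\phi_G^{P,N}$ for the uniform measure on the height functions such that
\[
|h-1|\le1\ \text{ on }P,\qquad |h|\le1\ \text{ on }N .
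\]
Thus $h=1$ at the odd vertices of $P$, and $h=0$ at the even vertices of $N$. The function with values in $\{0,1\}$ always qualifies. The measure is \emph{flat} if $P=\emptyset$, an example being $\phi_D^0=\phi_D^{\emptyset,\partial D}$.

Besides the spatial Markov property, we use two immediate facts. First, an edge with both ends in $N$, or both ends in $P$, imposes no constraint. Second, if a lattice isometry $\theta$ reverses parities, then $h\mapsto1-h\circ\theta^{-1}$ maps $\phi_G^{P,N}$ to $\phi_{\theta G}^{\theta N,\theta P}$. We call this map the \emph{exchange}.

We write $A\lra B$ if a path of $\{h\ne0\}$ joins $A$ to $B$. When $A\subset P$, the heights on such a path are positive.

\subsection{Monotonicity properties}

Let $\mu,\nu$ be probability measures on a finite distributive lattice with $\mu(a\vee b)\nu(a\wedge b)\ge\mu(a)\nu(b)$ for all $a,b$. Then $\mu$ stochastically dominates $\nu$ \cite{Hol}. If the inequality holds with $\nu=\mu$, we say that $\mu$ satisfies the \emph{lattice condition}. In that case increasing functions are positively correlated (FKG) \cite{FKG}, and conditional laws given some of the coordinates increase with these coordinates.

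\begin{prop}\label{prop:mono}
\begin{enumerate}[(i),noitemsep]
\item The uniform measure on height functions confined to given intervals satisfies FKG. It increases stochastically when the endpoints of the intervals are raised.
\item Under $\phi_G^{P,N}$, the law of $|h|$ satisfies the lattice condition, and decreases when $N$ is enlarged.
\item The mean height $u^{P,N}(z):=\phi_G^{P,N}[h_z]$ equals $\phi_G^{P,N}[\,|h_z|\one_{z\lra P}]$. It is decreasing in $N$ and increasing in $P$.
\end{enumerate}
\end{prop}

\begin{proof}
Item (i) holds because the maximum and the minimum of two height functions are height functions.

The possible values $\xi$ of $|h|$ are the non-negative height functions with $\xi\le1$ on $N$ and $\xi\le2$ on $P$, and they form a lattice. Each has $2^{k(\xi)}$ preimages, where $k(\xi)$ counts the clusters of $\{\xi\ge1\}$ that miss $P$. Take the odd vertices, together with an extra vertex joined to those in $P$. Let each even $x$ with $\xi_x\ge2$ link its neighbours to one another, and also to the extra vertex if $x\in P$. The resulting multigraph has $k(\xi)+1$ components. The number of components is a supermodular function of the edge set, which gives the lattice condition. Enlarging $N$ conditions $|h|$ to be minimal on the new vertices, so (ii) follows.

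Clusters that miss $P$ have symmetric signs, which gives the formula in (iii). Monotonicity in $N$ then follows from (ii), and monotonicity in $P$ from the exchange.
\end{proof}

The \emph{spin} of an even vertex is $+$ if $h\in4\Z$, and $-$ otherwise. The height is constant along any $\times$-path of constant spin. For a finite graph $\G$ and $\sigma\in\{\pm\}^{\G}$, let $w(\sigma)$ count the sets of edges in which all degrees are even and every edge joins equal spins. Let $\mu_\G$ be the probability measure proportional to $w$. For an even domain $D$, let $D^\times$ be the plane graph of its even vertices with diagonal adjacency.

\begin{prop}\label{prop:spin}
\begin{enumerate}[(i),noitemsep]
\item The measure $\mu_\G$ satisfies the lattice condition and is invariant under $\sigma\mapsto-\sigma$.
\item Suppose that $\partial D$ is a simple circuit, and let $\tau:\partial D\to\{0,2\}$. The spins of a uniform height function equal to $\tau$ on $\partial D$ have law $\mu_{D^\times}$ conditioned on the spins of $\tau$.
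\item Let $\G$ be the even lattice of a larger domain or of a torus containing $D$. Under $\mu_\G$, given $\sigma=+$ on $\partial D$ and any spins outside $D$, the spins in $D$ are distributed as under $\phi_D^0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Z(U)$ be the cycle space over $\Z/2\Z$ of the subgraph induced by $U$, so that $w(\sigma)=|Z(\{\sigma=+\})|\,|Z(\{\sigma=-\})|$. We have $Z(U)\cap Z(U')=Z(U\cap U')$ and $Z(U)+Z(U')\subset Z(U\cup U')$. Hence $|Z(U)||Z(U')|\le|Z(U\cup U')||Z(U\cap U')|$, which proves (i).

The bounded faces of $D^\times$ correspond to the odd vertices of $D$. Give height $1$ to the outer face, and record the edges whose two adjacent faces have different heights. This edge set is one of those counted by $w(\sigma)$. Conversely, $\sigma$ and such a set determine $h$ modulo $4$, hence determine $h$. This proves (ii).

For (iii), consider the graph of edges joining equal spins. Then $\log_2w$ is its number of edges, minus its number of vertices, plus its number of components. Since $\partial D$ lies in one component, this splits into a contribution from $D$ and one from outside. Now argue as in (ii). If $\partial D$ touches itself, any additional faces are bordered by $+$ spins and contribute a constant factor.
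\end{proof}

Adding to a rectangle $Q$ the even vertices adjacent to it gives an even domain $\overline Q$. For $\tau:\partial Q\to\{0,2\}$, the constraint $|h-\tau|\le1$ on $\partial Q$ amounts to prescribing values in $\{0,2\}$ on $\partial\overline Q$, so (ii) applies to it.

\subsection{Connectivity properties}

By planar duality, if every horizontal crossing path of a rectangle visits $\{h=k\}$, then a $\times$-path of $\{h=k\}$ crosses the rectangle vertically. The same holds for crossings and $\times$-circuits of an annulus. We refer to both facts as \emph{duality}.

Let $S=\Z\times[-n,n]$, with boundary $\partial S=\Z\times\{\pm n\}$. If $G$ is a rectangle and $A\subset\partial G$, we abbreviate $\phi_G^{A,\partial G\setminus A}$ to $\phi^A$, and let $Z_A$ be the number of its configurations. If $A\subset\partial S$ is a finite union of bounded or unbounded intervals, we define $\phi^A$ on $S$ as the limit of these measures in longer and longer rectangles.

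Here is why the limit causes no difficulty. From any column, one reaches the column with values in $\{0,1\}$ within $n+2$ steps, by moving each height one unit towards $\frac12$ at every step. The two-step transfer matrices are therefore primitive. By the Perron--Frobenius theorem, the limit exists and does not depend on the condition on the vertical sides. For the same reason, given everything outside it, a block of $10n$ columns contains two consecutive $\{0,1\}$-valued columns with probability bounded below in terms of $n$. Hence the clusters that we flip or swap are tight, and connection probabilities converge. We apply the results of this section in $S$ without further comment.

The next lemma turns mean heights into connection probabilities. Let $C$ be the union of the clusters of $\{h\ge1\}$ that meet $P$. Let $\widehat C$ consist of $C$ and of all vertices surrounded by a circuit of $C$.

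\begin{lemma}\label{lem:hull}
Let $G$ be a rectangle or $S$, with $P\cup N=\partial G$. Then $\phi_G^{P,N}[\,h_z\mid\widehat C\,]\le2\cdot\one_{z\in\widehat C}$ for every $z$.
\end{lemma}

\begin{proof}
If $z\notin\widehat C$, changing the sign of the cluster of $\{h\ne0\}$ containing $z$ preserves the measure and $C$. The conditional mean is then zero.

For the bound by $2$, suppose that $h_z\ne2$, and let $K$ be the cluster of $\{h\ne2\}$ containing $z$. If $K$ meets $\partial G$, then $h_z<2$. Otherwise, replace $h$ by $4-h$ on $K$. This is a measure-preserving involution, so it suffices to check that it preserves $\widehat C$. The vertices outside $K$ that are adjacent or diagonally adjacent to $K$ have heights in $\{1,2,3\}$, and they contain a circuit surrounding $K$. Heights strictly inside a circuit of $\{h\ge1\}$ do not affect $\widehat C$. Indeed, either $C$ avoids the circuit and its inside, or the inside belongs to $\widehat C$ and paths through it can be rerouted along the circuit.
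\end{proof}

\begin{corollary}\label{cor:glue}
In the setting of Lemma~\ref{lem:hull}, suppose that $P=A\cup A'$, and that some reflection fixes $z$, preserves $G$ and $N$, and maps $A$ to $A'$. Then $\phi_G^{P,N}[A\lra A']\ge(u^{P,N}(z)/4)^2$.
\end{corollary}

\begin{proof}
Define $\widehat C_A$ and $\widehat C_{A'}$ like $\widehat C$, which is their union. By the lemma and symmetry, each contains $z$ with probability at least $u^{P,N}(z)/4$. These two events are increasing, so FKG applies. If both occur, then a cluster meeting $A$ and a cluster meeting $A'$ both contain or surround $z$. Since both reach $\partial G$, they intersect.
\end{proof}

\begin{lemma}\label{lem:square}
Fix $n\ge1$.
\begin{enumerate}[(i),noitemsep]
\item One of the two parities, which we call \emph{good}, has the following property. If $z$ has this parity, $G=z+\Lambda_n$, the set $P$ consists of two opposite sides and $N$ of the other two, then $u^{P,N}(z)\ge\frac12$.
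\item Let $G\subset S$ contain a translate $Q$ of $\Lambda_{n+1,n}$ such that $Q\cap N=\emptyset$ and $Q\cap P$ consists of the horizontal sides of $Q$. Under $\phi_G^{P,N}$, a path of $\{h\ge1\}$ crosses $Q$ vertically with probability at least $\frac1{64}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By reflection in a diagonal, the mean in (i) depends only on the parity of $z$. By the exchange, the two resulting values add up to $1$.

For (ii), choose a square $z+\Lambda_n\subset Q$ with $z$ good. Add to $N$ its vertical sides and all vertices outside it. By Proposition~\ref{prop:mono}(ii), this makes a vertical crossing of the square less likely. The law in the square is now that of (i), and Corollary~\ref{cor:glue} applies.
\end{proof}

Our last tool concerns a pair $(h,h')$ of independent height functions.

\begin{lemma}[Swapping]\label{lem:swap}
For disjoint subsets $A,B$ of the boundary of a rectangle,
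\[
\frac{Z_AZ_B}{Z_\emptyset Z_{A\cup B}}=\phi^\emptyset\otimes\phi^{A\cup B}\big[\text{no path of }\{h<h'\}\text{ joins }A\text{ to }B\big].
\]
\end{lemma}

\begin{proof}
The function $h-h'$ is even and changes by at most $2$ along an edge. It therefore has constant sign on each cluster of $\{h\ne h'\}$, and vanishes on the neighbours of the cluster. So swapping $h$ and $h'$ on the clusters that meet $A$ is an involution on pairs of height functions.

A pair counted by $Z_AZ_B$ has $h\ge h'$ on $A$ and $h\le h'$ on $B$, so no cluster meets both sets. A pair counted by $Z_\emptyset Z_{A\cup B}$ has $h\le h'$ on $A\cup B$. The involution is thus a bijection from the pairs of the first kind to those pairs of the second kind in which no cluster meets both $A$ and $B$.
\end{proof}

\section{Crossings in the hard direction}\label{sec:hard}

In Section~\ref{sec:3.1} we deduce Theorem~\ref{thm:hard} from three propositions, which are proved in Sections~\ref{sec:3.2}--\ref{sec:3.4}. Throughout, $n$ is larger than an absolute constant, and $m=\lceil n/4\rceil$, $s=\lfloor n/8\rfloor$.

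\subsection{Proof of Theorem~\ref{thm:hard}}\label{sec:3.1}

In the strip $S$, set
\[
A=\{(x,\pm n):x<0\},\qquad B_t=\{(x,\pm n):x>2t\},\qquad\phi_t=\phi^{A\cup B_t},\qquad\pi_t=\phi_t[A\lra B_t].
\]
We call the remaining part $[0,2t]\times\{\pm n\}$ of $\partial S$ the \emph{gap}.

\begin{prop}\label{prop:short}
There is $t_0\in\{m,m+1\}$ such that $\pi_{t_0}\ge2^{-26}$.
\end{prop}

\begin{prop}\label{prop:two}
There is an absolute constant $c_0>0$ such that
\[
\phi^\emptyset\otimes\phi_s\big[\text{a path of }\{h\ge h'\}\text{ joins }[0,2s]\times\{n\}\text{ to }[0,2s]\times\{-n\}\big]\ge c_0 .
\]
\end{prop}

\begin{prop}\label{prop:cut}
Let $h$ be uniform on $W=[0,7n]\times[-n,n]$, subject to $|h-2|\le1$ on the vertical sides and $|h|\le1$ on the rest of $\partial W$. With probability at least $2^{-18}$, a $\times$-path of $\{h=0\}$ crosses $W$ vertically.
\end{prop}

Let $t>8n$, $Q=[0,2t]\times[-n,n]$ and $M=[8n,2t-8n]\times[-n,n]$. We shall prove that
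\begin{equation}\label{eq:goal}
\phi_Q^{\emptyset,\partial Q}[\cH_{|h|\ge1}(M)]\ge c^{t/n}.
\end{equation}
By Proposition~\ref{prop:mono}(ii) and the symmetry $h\mapsto-h$, this implies Theorem~\ref{thm:hard}. Since $t$ may have either parity, it in fact gives the same bound for any position and orientation of the rectangles, under any flat measure $\phi_G^{\emptyset,N}$ such that $G\setminus N$ contains the larger one.

\paragraph{Step 1: crossing a long gap.}
Consider height functions $\xi$ on the column $\{0\}\times[-n,n]$ with $|\xi|\le1$ at both ends. Let $T(\xi,\xi')$ be the number of ways to fill column $1$, under the same constraint, between $\xi$ on column $0$ and $\xi'$ on column $2$. The matrix $T$ is the product of a matrix with its transpose, so it is positive semi-definite. It commutes with the operator $J$ given by $Jv(\xi)=v(-\xi)$.

Work first in $S_L=[-L,2t+L]\times[-n,n]$, including its left side in $A$ and its right side in $B_t$. Let $v_L(\xi)$ count the extensions of $\xi$ to the left of column $0$ under the boundary condition $A$. Then $Z_{A\cup B_t}=\langle v_L,T^tv_L\rangle$. Changing the sign of the clusters of $\{h\ne0\}$ that meet $B_t$ shows that exactly $\langle v_L,T^tJv_L\rangle$ of these configurations have no connection from $A$ to $B_t$.

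Rescale $T$ so that its largest eigenvalue is $1$, with positive unit eigenvector $\psi$. As $L\to\infty$, the normalized vectors $v_L$ converge to a vector $v$, which we scale so that $\langle v,\psi\rangle=1$. Their analogues for the flat boundary condition converge to $\psi$. We obtain
\[
\pi_t=\frac{f(t)}{g(t)},\qquad f(t)=\tfrac12\big\langle v-Jv,\;T^t(v-Jv)\big\rangle,\qquad g(t)=\langle v,T^tv\rangle .
\]
By the spectral theorem, $f$ is log-convex, and $g$ is non-increasing with $g\ge1$.

The path in Proposition~\ref{prop:two} blocks all paths of $\{h<h'\}$ from $A$ to $B_s$. Letting $L\to\infty$ in Lemma~\ref{lem:swap} therefore gives
\[
\frac1{g(s)}=\frac{\langle v,T^s\psi\rangle^2}{\langle\psi,T^s\psi\rangle\langle v,T^sv\rangle}\ge c_0 .
\]
Thus $f(s)\le g(s)\le1/c_0$, whereas $f(t_0)\ge2^{-26}$ by Proposition~\ref{prop:short}. Since $t_0-s\ge n/8$, log-convexity yields
\begin{equation}\label{eq:pi}
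\pi_t\ge c_0f(t)\ge c_0\,f(t_0)^{\frac{t-s}{t_0-s}}f(s)^{-\frac{t-t_0}{t_0-s}}\ge c_0\,(2^{-26}c_0)^{8t/n}.
\end{equation}

\paragraph{Step 2: cutting off the ends.}
For large $L$, the event $\cH_{h\ge1}(M)$ has probability at least $\pi_t/2$ in $S_L$. This remains true under the measure $\nu$ obtained by raising the constraint on $A\cup B_t$ to $|h-2|\le1$. By Proposition~\ref{prop:spin}(ii), the spins of $\nu$ follow the measure $\mu$ of the domain $\overline{S_L}$, conditioned to be $+$ along the gap and $-$ on the rest of the boundary.

Let $\mathcal D$ be the event that no $\times$-path of spin $+$ crosses $M$ vertically. Under $\nu$ such a path has height $0$, so $\nu[\mathcal D]\ge\pi_t/2$. Let $\mathcal E$ be the event that $\times$-paths of spin $+$ cross vertically both $W$ and its mirror image $W'$ at the other end of $Q$.

Condition on the spins in $M$. The crossing of $W$ only becomes less likely if we then turn to $-$ all spins with $x\le0$ or $x\ge7n$. By Proposition~\ref{prop:spin}(ii), the resulting measure in $W$ is that of Proposition~\ref{prop:cut}. The same holds for $W'$, so FKG for the spins gives
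\[
\nu[\mathcal D\cap\mathcal E]\ge2^{-37}\pi_t .
\]
On $\mathcal E$, condition on the leftmost crossing of $W$, the rightmost crossing of $W'$, and the spins outside them. Together with the gap, these crossings enclose an even domain $D'$ with $M\subset D'\subset\overline Q$, in which the spins are distributed as under $\phi_{D'}^0$. By duality, $\mathcal D$ implies $\cH_{|h|\ge1}(M)$. Proposition~\ref{prop:mono}(ii) then gives
\[
\nu[\mathcal D\mid\mathcal E]\le\max_{D'}\phi_{D'}^0[\cH_{|h|\ge1}(M)]\le\phi_Q^{\emptyset,\partial Q}[\cH_{|h|\ge1}(M)].
\]
The last two displays and \eqref{eq:pi} prove \eqref{eq:goal}.\qed

\subsection{Proof of Proposition~\ref{prop:short}}\label{sec:3.2}

Let $z_t=(t,0)$. By Corollary~\ref{cor:glue}, it is enough to show that $\phi_t[h_{z_t}]\ge2^{-11}$ for some $t\in\{m,m+1\}$. We distinguish two cases according to the value of
\[
\alpha=\phi^A[A\lra\{x=m\}].
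\]

\paragraph{First case: $\alpha\le\frac1{16}$.}
Choose $t\in\{m,m+1\}$ so that $z=z_t$ is good. Let $N$ be the gap and $V=\{(x,y)\in S:|x-t|\ge n\}$. Let $\mathcal F$ be the event that a path of $\{h\le0\}$ joins $N$ to $V$.

A connection to the right part of $V$ becomes more likely if we lower the boundary condition by extending the gap to $(-\infty,2t]$. After the exchange associated with the translation by $(-2t-1,0)$, it then implies $A\lra\{x=n-t-1\}$ under $\phi^A$. As $n-t-1\ge m$, and the left part is symmetric, we get $\phi_t[\mathcal F]\le2\alpha\le\frac18$. For the exchanged function, $\mathcal F$ is determined by the set $\widehat C$ of Lemma~\ref{lem:hull}. Hence
\[
\phi_t[(1-h_z)\one_{\mathcal F}]\le2\phi_t[\mathcal F]\le\tfrac14 .
\]

Now condition on the union $X$ of the clusters of $\{h\ne1\}$ that meet $V$. On $\mathcal F^c$ these clusters miss $N$, so they may be reflected about the value $1$. If $z\in X$, the conditional mean of $h_z$ is therefore $1$. If $z\notin X$, the conditional law outside $X$ is the one obtained by adding $V$, $X$ and the neighbours of $X$ to $P=A\cup B_t$. By Proposition~\ref{prop:mono}(iii), the mean can only decrease if we reduce $P$ to $V$ and add the horizontal sides of $z+\Lambda_n$ to $N$. It is then at least $\frac12$, by Lemma~\ref{lem:square}(i). So $\phi_t[(1-h_z)\one_{\mathcal F^c}]\le\frac12$, and altogether $\phi_t[h_z]\ge\frac14$.

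\paragraph{Second case: $\alpha>\frac1{16}$.}
We work under $\phi^A$, with $N=\partial S\setminus A$. Let $H=S\cap\{x\le m\}$, and let $\theta$ be the reflection in the line $x=m+\frac12$, so that $\theta z_m=z_{m+1}$. Let $C_H$ be the set of vertices joined to $A$ by a path of $\{h\ge1\}$ in $H$. Let $O$ be the set of vertices joined to $N$ by a path in $H\setminus C_H$; it is almost surely finite.

By symmetry, $C_H$ meets each of $\{m\}\times[0,n]$ and $\{m\}\times[-n,0]$ with probability at least $\alpha/2$. If it meets both, it separates $z_m$ from $N$ in $H$. By FKG,
\begin{equation}\label{eq:O}
\phi^A[z_m\notin O]\ge\alpha^2/4>2^{-10}.
\end{equation}

Fix a possible value $O_0\not\ni z_m$ of $O$, and put $Y=H\setminus O_0$. Let $\Gamma_0\subset O_0$ and $\Gamma_1\subset Y$ be the endpoints of the edges between $O_0$ and $Y$. On $\{O=O_0\}$ we have $\Gamma_1\subset C_H$, and hence $h=1$ on $\Gamma_1$ and $h=0$ on $\Gamma_0$. Looking at the neighbours along $\partial S$, we also see that $A\cap O_0\subset\Gamma_0$ and $N\cap Y\subset\Gamma_1$. It follows that
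\[
\{O=O_0\}=\{h=0\text{ on }\Gamma_0\}\cap\{\Gamma_1\subset C_H\}.
\]
The conditional law given this event is thus $\phi_S^{A\cup\Gamma_1,\,N\cup\Gamma_0}$ conditioned on $\{\Gamma_1\subset C_H\}$. The latter event is increasing in $|h|$, and on it a connection to $\Gamma_1$ is a connection to $A$. By Proposition~\ref{prop:mono}(ii) and (iii), for every $z$,
\[
\phi^A\big[\,|h_z|\one_{z\lra A}\bigm|O=O_0\big]\ge u^{A\cup\Gamma_1,\,N\cup\Gamma_0}(z)\ge u^{A\cup\Gamma_1,\,N\cup\Gamma_0\cup\theta\Gamma_1}(z).
\]

Consider the boundary condition on the right-hand side. Every edge leaving $Y\cup\theta Y$ starts in $\Gamma_1\cup\theta\Gamma_1$, where $h$ is fixed. Inside, the constraints are $|h-1|\le1$ on $\Gamma_1\cup(Y\cap\partial S)$ and $|h|\le1$ on the mirror image of this set. The law on $Y\cup\theta Y$ is therefore invariant under $h\mapsto1-h\circ\theta$, so the means at $z_m$ and $z_{m+1}$ add up to $1$.

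Averaging over $O_0$ and using \eqref{eq:O}, we find $\phi^A[h_{z_m}+h_{z_{m+1}}]\ge2^{-10}$. Since $\phi_t$ dominates $\phi^A$, one of the two values of $t$ works.\qed

\subsection{Proof of Proposition~\ref{prop:two}}\label{sec:3.3}

We first connect two long intervals by a path of $\{h<h'\}$. We then shrink the intervals, and finally pass to the complementary set.

Let $I=[-n-1,n+1]\times\{n\}$, and let $I'$ be its mirror image in the horizontal axis. Work in a long rectangle $[-L,L]\times[-n,n]$. For a configuration $\xi$ on the middle row, let $a(\xi)$ and $b(\xi)$ count its extensions to the upper half under the boundary conditions $I$ and $\emptyset$ respectively. Then
\[
Z_I=Z_{I'}=\langle a,b\rangle,\qquad Z_{I\cup I'}=\|a\|^2,\qquad Z_\emptyset=\|b\|^2 .
\]
Let $J$ again denote the change of sign of $\xi$, so that $Jb=b$. As in Step 1 above, $\langle a,Ja\rangle=(1-p)\|a\|^2$, where $p=\phi^{I\cup I'}[I\lra I']$. Lemma~\ref{lem:square}(ii) gives $p\ge\frac1{64}$. By the Cauchy--Schwarz inequality,
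\[
Z_IZ_{I'}=\big\langle\tfrac12(a+Ja),b\big\rangle^2\le\big(1-\tfrac p2\big)Z_{I\cup I'}Z_\emptyset .
\]
By Lemma~\ref{lem:swap}, a path of $\{h<h'\}$ joins $I$ to $I'$ with $\phi^\emptyset\otimes\phi^{I\cup I'}$-probability at least $\frac1{128}$. Letting $L\to\infty$ and raising the boundary condition of $h'$, we get the same bound in the strip under
\[
\mathbb P=\phi^\emptyset\otimes\phi^{\partial S}.
\]

Under $\mathbb P$, the pair $(-h,h')$ satisfies FKG, and hence so does the set $\{h<h'\}$. Its law is invariant under reflection in the horizontal axis and under translation by $(2,0)$. Split $I$ into at most $20$ intervals $I_i$ of at most $s$ vertices each, with mirror images $I_i'$. For some $i$ and $j$, a path of $\{h<h'\}$ joins $I_i$ to $I'_j$ with probability at least $q=1/(128\cdot20^2)$. By reflection, the same holds for $I_j$ and $I_i'$. If $i\ne j$, two such paths must intersect. In all cases, $I_i$ is joined to $I'_i$ with probability at least $q^2$. After an even translation, we may assume that $I_i\subset[0,2s]\times\{n\}$.

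The map $(h,h')\mapsto(-h,\,2-h')$ preserves $\mathbb P$. Since $h-h'$ is even, it turns $\{h<h'\}$ into $\{h\ge h'\}$. So a path of $\{h\ge h'\}$ joins $I_i$ to $I'_i$ with probability at least $q^2$. Lowering the law of $h'$ from $\phi^{\partial S}$ to $\phi_s$ makes this more likely, and the proposition follows with $c_0=q^2$.\qed

\subsection{Proof of Proposition~\ref{prop:cut}}\label{sec:3.4}

Choose disjoint translates $Q_1,Q_2,Q_3$ of $\Lambda_{n+1,n}$ in $W$, ordered from left to right and avoiding the vertical sides. Raise the constraint on the horizontal sides to $|h-1|\le1$, and apply Lemma~\ref{lem:square}(ii) to $2-h$. With FKG, this shows that paths of $\{h\le1\}$ cross both $Q_1$ and $Q_3$ vertically with probability at least $2^{-12}$. The bound holds a fortiori under the original constraint.

Condition on the leftmost such path in $Q_1$, the rightmost one in $Q_3$, and the heights on and outside them. In the region $G$ between them, $h$ is dominated by $\phi_G^{P,N}$, where $P$ consists of the two paths and $N$ of the rest of the horizontal sides. After the exchange, Lemma~\ref{lem:square}(ii) gives a vertical crossing of $Q_2$ by $\{h\le0\}$ with conditional probability at least $2^{-6}$.

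On this event, every horizontal crossing path of $W$ starts at a height at least $1$ and meets $\{h\le0\}$. It therefore visits $\{h=0\}$, and duality concludes the proof.\qed

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{Two circuit estimates}

For a rectangle $Q$, possibly reduced to a segment, write $Q^m=Q+\Lambda_m$.

\begin{prop}\label{prop:circuit}
Given $\rho>0$ and $k\ge1$, there are $c=c(\rho,k)>0$ and $m_0=m_0(k)$ such that the following holds whenever $m\ge m_0$ and the sides of $Q$ have length at most $\rho m$.
\begin{enumerate}[(i),noitemsep]
\item Under any flat measure $\phi_G^{\emptyset,N}$ with $Q^m\subset G\setminus N$, a circuit of $\{h\ge k\}$ in $Q^m\setminus Q$ surrounds $Q$ with probability at least $c$.
\item Let $\G$ be the even lattice of a domain or torus containing $Q^{m+2}$. Under $\mu_\G$, given any spins outside $Q^m$, a $\times$-circuit of a prescribed spin in $Q^m\setminus Q$ surrounds $Q$ with probability at least $c$.
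\end{enumerate}
\end{prop}

\begin{proof}
For $k=1$, apply Theorem~\ref{thm:hard}, in the form stated after \eqref{eq:goal} and with $n=\lfloor m/30\rfloor$, to four overlapping rectangles along the sides of $Q^{m/2}$. By FKG, all four are crossed lengthwise with probability at least $c$, and the crossings contain a circuit.

For $k>1$, use the case $k=1$ in $Q^m\setminus Q^{m/2}$, and condition on the outermost circuit of $\{h\ge1\}$ there and on the heights on and outside it. Inside it, $h-1$ dominates a flat measure with the two parities interchanged, by Proposition~\ref{prop:mono}(i). Induction on $k$ gives (i).

For (ii), we may assume that the prescribed spin is $-$. By Proposition~\ref{prop:spin}, the worst case is that all spins on and outside $\partial Q^m$ are $+$, which gives the flat measure in $Q^m$. By (i), with probability at least $c$, a circuit of $\{h\ge2\}$ surrounds $Q$ in $Q^{m-1}$. Every path from this circuit to $\partial Q^m$ visits $\{h=2\}$, so duality provides a $\times$-circuit of height $2$.
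\end{proof}

\subsection{Proofs of Theorems~\ref{thm:B2} and~\ref{thm:torus}}

\begin{proof}[Proof that B2 holds]
Let $m=\lfloor\min\{\varepsilon,\rho,1\}\,n/10\rfloor$. Apply Proposition~\ref{prop:circuit}(i) to the segment $\Sigma=\Lambda_{\rho n,0}$. The circuit contains a horizontal crossing of $\Lambda_{\rho n,n}$, which gives the lower bound for $\cH_{h\ge k}$. In the same way, a path of $\{h\le-1\}$ crosses $\Lambda_{\rho n,n}$ vertically with probability at least $c$. Such a path excludes both events in B2, which gives the two upper bounds.

It remains to bound the probability of $\cH^\times_{h=k}$ from below. Let $U=\{y\ge n/4\}$, and let $\mathcal Z$ be the event that a $\times$-path of $\{h=0\}$ crosses $\Lambda_{\rho n,n}\cap U$ horizontally. Extend the spins by $+$ outside $D$. They then follow the measure $\mu$ of a large box conditioned on an increasing event. By FKG and Proposition~\ref{prop:circuit}(ii), with probability at least $c$, a $\times$-circuit of spin $+$ surrounds $[-2Rn,2Rn]\times\{\lfloor n/2\rfloor\}$ within distance $n/5$. This circuit leaves $D$, so its height in $D$ is $0$. Hence $\phi_D^0[\mathcal Z]\ge c$.

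The event $\mathcal Z$ is determined by $|h|$ on $U$. Given these values, $|h|$ dominates the absolute value under the flat measure with $N=\partial D\cup(D\cap U)$. Applying Proposition~\ref{prop:circuit}(i) to $\Sigma$ once more, and then the symmetry $h\mapsto-h$, we get
\[
\phi_D^0[\mathcal Z\cap\cH_{h\ge k}(\Lambda_{\rho n,n})]\ge c .
\]
On this event, every vertical crossing path of $\Lambda_{\rho n,n}$ meets both $\{h=0\}$ and $\{h\ge k\}$, so it visits $\{h=k\}$. By duality, $\cH^\times_{h=k}(\Lambda_{\rho n,n})$ occurs.
\end{proof}

Property B1 would imply that the variance of $h_0$ is bounded. The next proposition therefore completes the proof of Theorem~\ref{thm:B2}.

\begin{prop}\label{prop:var}
There are $c,C>0$ such that, for every even domain $D$ and every $z\in D$ at distance $r\ge1$ from $\partial D$,
\[
c\log(1+r)\le\phi_D^0[h_z^2]\le C\log(1+r).
\]
\end{prop}

\begin{proof}
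We measure distances in the supremum norm. If $z$ is odd, then $h_z^2\ge1$. If $z$ is even, adding all other even vertices to $N$ shows that $h_z\ne0$ with probability at least $\frac19$. Also $|h_z|\le2r$. We may therefore assume that $r$ is large and, since neighbouring heights differ by one, that $z$ is even.

Set $\gamma_0=\partial D$. Let $\gamma_{j+1}$ be the outermost $\times$-circuit inside $\gamma_j$ that surrounds $z$ and has the spin opposite to that of $\gamma_j$, where $\{z\}$ counts as a circuit. Let $\gamma_{\mathcal N}$ be the last one. By duality, the heights of consecutive circuits differ by $\pm2$, and $h_z$ is the height of $\gamma_{\mathcal N}$. Reflecting $h$ inside $\gamma_j$ about the height of $\gamma_j$ preserves the measure and the spins, and reverses all later increments. The increments are thus orthogonal, and
\[
\phi_D^0[h_z^2]=4\,\phi_D^0[\mathcal N].
\]

For the lower bound, group the dyadic annuli around $z$ with radii between $m_0$ and $r/2$ into consecutive pairs. By Proposition~\ref{prop:circuit}(ii), each pair contains a $+$ circuit surrounding a $-$ circuit with probability at least $c$. The number of pairs for which this happens is at most $\mathcal N$, so $\phi_D^0[\mathcal N]\ge c\log r$.

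For the upper bound, let $r_j$ be the distance from $z$ to $\gamma_j$, attained at $p\in\gamma_j$. Condition on $\gamma_j$ and on what lies outside it, and suppose that $r_j$ exceeds a large constant $r_*$. Extend the spin of $\gamma_j$ to its outside. By FKG and Proposition~\ref{prop:circuit}(ii), with probability at least $c$, a $\times$-circuit of that spin surrounds $p+\Lambda_{3r_j/4}$ within distance $r_j/8$. This circuit is disjoint from $\gamma_{j+1}$ and surrounds $p$, so it lies outside $\gamma_{j+1}$. It also passes within distance $r_j/4+1$ of $z$. Thus, with conditional probability at least $c$, either the sequence stops or $r_{j+1}\le r_j/2$. The circuits are disjoint, so at most $|\Lambda_{r_*}|$ of them have $r_j\le r_*$. Hence $\phi_D^0[\mathcal N]\le C\log r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Let $r=\|u-v\|_1$. By symmetry we may take $u$ even. Fixing $h_u=0$ gives the flat measure with $N=\{u\}$. Enlarge $N$ to the complement of a box of radius $\lfloor r/4\rfloor$ around $v$. The lower bound then follows from Propositions~\ref{prop:mono}(ii) and~\ref{prop:var}. For bounded $r$, it follows from the first lines of the previous proof.

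For the upper bound, the triangle inequality in $L^2$ and the bound $|h_u-h_v|\le r$ allow us to assume that $r$ is large and at most $n/100$. We now regard height functions as defined up to the addition of a multiple of $4$, so that spins make sense. Let $\mathcal O$ be the event that a $\times$-circuit of spin $+$ in $u+\Lambda_{2r}$ surrounds $u+\Lambda_r$. Let $\mathcal W$ be the event that there are $\times$-circuits of spin $+$ winding horizontally and vertically around the torus. It is implied by the existence of circuits around a bounded number of overlapping boxes placed along a row and a column. By FKG and Proposition~\ref{prop:circuit}(ii), the measure $\mu$ on the even lattice of $\T_n$ satisfies $\mu[\mathcal O\cap\mathcal W]\ge c$.

As in the proof of Proposition~\ref{prop:spin}, a height function with spins $\sigma$ is determined by one of the $w(\sigma)$ edge sets and by one odd height modulo $4$. So there are at most $2w(\sigma)$ of them. Conversely, at least a quarter of these edge sets are null-homologous modulo $2$, and each of those defines two functions modulo $4$ on the torus. If $\sigma\in\mathcal W$, these lift to height functions, because their increments vanish along the two winding circuits. Therefore
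\[
\phi_{\T_n}[\mathcal O]\ge\tfrac14\,\mu[\mathcal O\cap\mathcal W]\ge c .
\]
Conditioning on the outermost circuit that realizes $\mathcal O$ and using Proposition~\ref{prop:var}, we get $\phi_{\T_n}[(h_u-h_v)^2\mid\mathcal O]\le C\log r$. Set $p_k=\phi_{\T_n}[h_v-h_u=k]$ for $k\in r+2\Z$. By Chebyshev's inequality,
\[
p_*:=\max_kp_k\ge c/\sqrt{\log r}.
\]

To conclude, let $j\ge k+4$, and take height functions with $(h_u,h_v)=(0,j)$ and $(h'_u,h'_v)=(2,k+2)$. The cluster of $\{h\ne h'\}$ containing $u$ misses $v$. Swapping $h$ and $h'$ on it is injective, and produces the values $(2,j)$ and $(0,k+2)$. Hence $p_jp_k\le p_{j-2}\,p_{k+2}$, so the symmetric sequence $(p_k)$ is log-concave. Since it sums to $1$, it falls below $p_*/2$ within distance $C/p_*$ of the origin, and log-concavity gives $p_k\le Cp_*e^{-cp_*|k|}$. It follows that
\[
\phi_{\T_n}[(h_u-h_v)^2]=\sum_kk^2p_k\le C/p_*^2\le C\log r.\qedhere
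\]
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BDC} V.~Beffara and H.~Duminil-Copin. The self-dual point of the two-dimensional random-cluster model is critical for $q\ge1$. \emph{Probab. Theory Related Fields} 153, 2012.

\bibitem{BHM} I.~Benjamini, O.~H\"aggstr\"om and E.~Mossel. On random graph homomorphisms into $\Z$. \emph{J. Combin. Theory Ser. B} 78, 2000.

\bibitem{CPST} N.~Chandgotia, R.~Peled, S.~Sheffield and M.~Tassy. Delocalization of uniform graph homomorphisms from $\Z^2$ to $\Z$. arXiv:1810.10124.

\bibitem{DHLRR} H.~Duminil-Copin, M.~Harel, B.~Laslier, A.~Raoufi and G.~Ray. Logarithmic variance for the height function of square-ice. arXiv:1911.00092.

\bibitem{DKMO} H.~Duminil-Copin, A.~Karrila, I.~Manolescu and M.~Oulamara. Delocalization of the height function of the six-vertex model. \emph{J. Eur. Math. Soc.}, 2024. arXiv:2012.13750.

\bibitem{DKLM} H.~Duminil-Copin, K.~K.~Kozlowski, P.~Lammers and I.~Manolescu. Gaussian free field convergence of the six-vertex model with $-1\le\Delta\le-\frac12$. arXiv:2603.06268.

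\bibitem{DST} H.~Duminil-Copin, V.~Sidoravicius and V.~Tassion. Continuity of the phase transition for planar random-cluster and Potts models with $1\le q\le4$. \emph{Comm. Math. Phys.} 349, 2017.

\bibitem{FKG} C.~M.~Fortuin, P.~W.~Kasteleyn and J.~Ginibre. Correlation inequalities on some partially ordered sets. \emph{Comm. Math. Phys.} 22, 1971.

\bibitem{FILS} J.~Fr\"ohlich, R.~Israel, E.~H.~Lieb and B.~Simon. Phase transitions and reflection positivity.~I. \emph{Comm. Math. Phys.} 62, 1978.

\bibitem{GL} A.~Glazman and P.~Lammers. Delocalisation and continuity in 2D: loop $O(2)$, six-vertex, and random-cluster models. arXiv:2306.01527.

\bibitem{GM} A.~Glazman and I.~Manolescu. Uniform Lipschitz functions on the triangular lattice have logarithmic variations. arXiv:1810.05592.

\bibitem{GP} A.~Glazman and R.~Peled. On the transition between the disordered and antiferroelectric phases of the 6-vertex model. arXiv:1909.03436.

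\bibitem{Hol} R.~Holley. Remarks on the FKG inequalities. \emph{Comm. Math. Phys.} 36, 1974.

\bibitem{Kahn} J.~Kahn. Range of cube-indexed random walk. \emph{Israel J. Math.} 124, 2001.

\bibitem{Kar} A.~Karrila. Logarithmic delocalization of random Lipschitz functions on honeycomb and other lattices. arXiv:2309.14895.

\bibitem{Lam} P.~Lammers. A dichotomy theory for the height functions of the BKT transition. arXiv:2211.14365.

\bibitem{LO} P.~Lammers and S.~Ott. Delocalisation and absolute-value-FKG in the solid-on-solid model. arXiv:2101.05139.

\bibitem{Lis} M.~Lis. Spins, percolation and height functions. arXiv:1909.07351.

\bibitem{OAI} OpenAI. The Gaussian free field limit of the balanced six-vertex model with variance multiplier $1/\arcsin(c/2)$. Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{She} S.~Sheffield. Random surfaces. \emph{Ast\'erisque} 304, 2005.

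\end{thebibliography}

\end{document}
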